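\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zed}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\eps}{\epsilon}

\title{On the set of word probabilities of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the probabilities of satisfying a word in a fixed
finite non-solvable group are dense in $[0,1]$. Every number in
$[0,1]$ is approximated within $\eps$ by a word of length polynomial
in $\log(1/\eps)$. For a solvable group that is not nilpotent, the
closure of the set of these probabilities is a finite union of
intervals of positive length. For a nilpotent group it is countable.
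\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $w$ be an element of the free group
$F_n$. The word probability $P_G(w)$ is the proportion of $n$-tuples
in $G$ that satisfy $w=1$. In this paper the group is fixed, while
the word and its number of variables are arbitrary. We study the
compact set
\[
\Sigma(G)=\overline{\{P_G(w): w\in F_n,\ n\ge 1\}}\subseteq[0,1],
\]
and we describe its shape for every finite group.

\subsection*{Fixed words}
Much of the work on word probabilities fixes $w$ and varies $G$.
Dixon, Pyber, Seress and Shalev \cite{dpss} showed that for $w\ne1$
the probability tends to zero along the non-abelian finite simple
groups. For the commutator, Eberhard \cite{eb} showed that the values
taken on finite groups have only rational limit points.

\subsection*{Fixed groups}
The opposite regime goes back to Amit, who asked whether $P_G(w)$ is
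bounded below by a positive constant depending only on $G$. Ab\'ert
showed that the answer is negative for non-solvable groups. Recall
that a non-solvable group is \emph{just non-solvable} if all of its
proper quotients are solvable.

\begin{theorem}[Ab\'ert \cite{ab}]\label{t:abert}
Let $G$ be a finite group.
\begin{enumerate}
\item For every $n$ there is a word in $F_n$ that is satisfied by
exactly those $n$-tuples in $G$ that generate a solvable subgroup.
\item If $G$ is just non-solvable, then $\Sigma(G)=[0,1]$.
\end{enumerate}
\end{theorem}

By the first part, $0\in\Sigma(G)$ whenever $G$ is non-solvable. The
converse also holds.

\begin{theorem}[Nikolov and Segal \cite{ns}]\label{t:ns}
If $G$ is a finite solvable group, then there is a $\delta>0$ such
that $P_G(w)\ge\delta$ for all words $w$.
\end{theorem}

For related results on the images and distributions of word maps, see
Lubotzky \cite{lu} and Cocke and Ho \cite{ch}.

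Theorem \ref{t:abert} leaves open whether $\Sigma(G)=[0,1]$ for every
non-solvable group. As far as we know, just non-solvable groups have
remained the most general case treated. The proof for them relies on
an independence property in the spirit of P.~Hall \cite{hall}:
a word can be made to vanish or not on each $\mathrm{Aut}(G)$-orbit
of generating tuples separately. This property fails in general. For
instance, in $A_5\times A_5$ two generating tuples in different
orbits may have the same first coordinate.

\subsection*{Results in this paper}
We treat non-solvable, solvable and nilpotent groups in turn. In
section \ref{sec:nonsolv} we settle the density problem, and we do so
with short words.

\begin{theorem}\label{t:nonsolv}
Let $G$ be a finite non-solvable group. Then $\Sigma(G)=[0,1]$.
Moreover, there is a constant $c=c(G)$ such that for all $t\in[0,1]$
and $0<\eps<1/2$ some word $w$ of length at most
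$c(\log_2(1/\eps))^c$ satisfies $|P_G(w)-t|\le\eps$.
\end{theorem}

The length bound is best possible apart from the value of $c$. A word
of length $\ell$ has $P_G(w)\ge|G|^{-\ell}$, so already $t=0$
requires $\ell\ge\log(1/\eps)/\log|G|$.

For a finite group $H$ we write $\gamma(H)$ for the last term of the
lower central series. It is the smallest normal subgroup with
nilpotent quotient. In section \ref{sec:solv} we prove the following.

\begin{theorem}\label{t:solv}
Let $G$ be a finite solvable group that is not nilpotent. Then
$\Sigma(G)$ is a finite union of closed intervals of positive length.
If $D=\gamma(G)$ is abelian, then
\begin{equation}\label{e:formula}
\Sigma(G)=\bigcup_{q\in\Sigma(G/D)}\left[\frac{q}{|D|},\,q\right].
\end{equation}
\end{theorem}

Any positive number of intervals can occur. When $D$ is not abelian
we do not determine their endpoints.

For nilpotent groups there are no intervals at all. In section
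\ref{sec:nil} we deduce this from a theorem of Lovett on Reed--Muller
codes.

\begin{theorem}\label{t:nil}
If $G$ is a finite nilpotent group, then every point of $\Sigma(G)$
is a rational number whose denominator divides a power of $|G|$.
\end{theorem}

Thus the set $\Sigma(G)$ alone distinguishes the basic classes of
finite groups.

\begin{corollary}\label{c:classes}
A finite group $G$ is abelian if and only if $\Sigma(G)$ is finite.
It is nilpotent if and only if $\Sigma(G)$ is countable. It is
solvable if and only if $\Sigma(G)\neq[0,1]$.
\end{corollary}

In section \ref{sec:compact} we extend Theorem \ref{t:nonsolv} to
virtually solvable compact groups. None of our proofs uses the
classification of finite simple groups.

\section{Word maps and interpolation}\label{sec:interp}

Throughout, $G$ is a non-trivial finite group and
$m=\lceil\log_2|G|\rceil$. A proper subgroup has index at least $2$.
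Hence in a group of order at most $|G|$, every generating set
contains a generating set of at most $m$ elements. If such a group is
solvable, its derived length is at most $m$.

Let $R_n$ be the finite group of all word maps $G^n\to G$, with
pointwise multiplication. We use the same letter for a word and for
its word map. Evaluation at an $n$-tuple is a homomorphism
$\varphi:R_n\to G$, and every homomorphism arises from exactly one
tuple. The kernels of these homomorphisms have trivial intersection.
Probabilities refer to a uniformly random tuple.

Adding variables embeds $R_n$ in $R_{n'}$ for $n'\ge n$. This
embedding preserves probabilities and maps $\gamma(R_n)$ into
$\gamma(R_{n'})$.

\subsection{Words that are rarely violated}
To find intervals in $\Sigma(G)$ we move from one word to another in
many steps, each of which affects only a few tuples.

\begin{lemma}\label{l:small}
Let $\kappa=(|G|+1)^{|G|}$. Every element of $\gamma(R_n)$ is a
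product of elements $r\in R_n$ with $\Pr[r\ne1]\le\kappa 2^{-n}$.
\end{lemma}

\begin{proof}
Write $R=R_n$. The elements $r$ in the statement are closed under
inversion and conjugation, so their products form a normal subgroup
$N$. We must show that $R/N$ is nilpotent. If it is not, then it has
a non-central chief factor $M$. The centralizer $C$ of $M$ in $R$ is
then a proper normal subgroup. Let $X$ be the set of homomorphisms
$\varphi:R\to G$ with $\ker\varphi\le C$.

We first bound the probability of $X$. If $\varphi\in X$, then
$|R/C|\le|G|$, and the projection $\pi:R\to R/C$ equals
$\alpha\circ\varphi$ for an epimorphism $\alpha$ from a subgroup of
$G$ onto $R/C$. There are at most $\kappa$ such maps $\alpha$. For a
given $\alpha$, the image of each variable $x_i$ must lie in the
fiber $\alpha^{-1}(\pi(x_i))$, which has at most $|G|/2$ elements. By
the union bound, $\Pr[\varphi\in X]\le\kappa2^{-n}$.

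Let $\varphi_1,\dots,\varphi_h$ be the homomorphisms outside $X$. Put
$K_0=R$ and $K_i=K_{i-1}\cap\ker\varphi_i$. The elements of $K_h$
vanish outside $X$, so $K_h\le N$. Thus $M$ is a chief factor of
$R/K_h$. As a group with $R$-action, $K_{i-1}/K_i$ is isomorphic to a
normal subgroup of $R/\ker\varphi_i$. By the Jordan--H\"older
theorem, $M$ is therefore $R$-isomorphic to a chief factor of some
$R/\ker\varphi_i$. But then $\ker\varphi_i$ centralizes $M$. This
means that $\varphi_i\in X$, a contradiction.
\end{proof}

\begin{corollary}\label{c:interp}
If $u,v\in R_n$ and $u^{-1}v\in\gamma(R_n)$, then $\Sigma(G)$
contains every number between $P_G(u)$ and $P_G(v)$.
\end{corollary}

\begin{proof}
Let $n'\ge n$. By Lemma \ref{l:small} we can write
$v=ur_1\cdots r_h$ in $R_{n'}$, with $\Pr[r_i\neq1]\le\kappa2^{-n'}$.
The sequence $P_G(ur_1\cdots r_i)$, $0\le i\le h$, goes from $P_G(u)$
to $P_G(v)$ in steps of size at most $\kappa2^{-n'}$. Now let
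$n'\to\infty$.
\end{proof}

\subsection{The length of the interpolating words}\label{sec:length}
Lemma \ref{l:small} gives no useful bound on the length of the words
involved. For some groups these words must be long, as the following
standard argument shows (compare \cite{bst}).

Let $G=S_3=\mathbb F_3\rtimes\{\pm1\}$, and let $w$ be a word of
length $\ell$ that is not a law of $G$. If some variable has odd
exponent sum, then $P_G(w)\le1/2$. Otherwise, write the $i$-th
variable as $(d_i,l_i)$. The value of $w$ is then
$\sum_i f_i(l)d_i\in\mathbb F_3$, where each $f_i$ is a linear
combination of at most $\ell$ characters of $\{\pm1\}^n$, and some
$f_i$ is not zero. The translates of this $f_i$ span a space of
dimension at most $\ell$, so $\ell$ translates of its support cover
$\{\pm1\}^n$. It follows that $\Pr[w\ne1]\ge2/(3\ell)$.

In both cases $P_G(w)\le1-1/(2\ell)$. We will see that
$\Sigma(S_3)=[1/6,1]$, yet approximating $1-2\eps$ within $\eps$
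requires length at least $1/(6\eps)$. The short words of Theorem
\ref{t:nonsolv} therefore need a different construction.

\section{Word probabilities of non-solvable groups}\label{sec:nonsolv}

In this section $G$ is non-solvable. We build words that carry out a
small computation: they read a random integer from the variables and
compare it with a threshold. The idea of simulating Boolean gates in
a non-solvable group is due to Maurer and Rhodes \cite{mr} and
Barrington \cite{ba}. Their gates use constants from the group, which
are not available in words. We construct gates without constants in
section \ref{sec:gates}, and we prove Theorem \ref{t:nonsolv} in
section \ref{sec:proof}.

\subsection{Prime normal subgroups}
Call a normal subgroup $C$ of a finite group $H$ a \emph{prime} of
$H$ if $H/C$ has a unique minimal normal subgroup, and this subgroup
is non-abelian. We denote this subgroup by $M_C$. The preimage of a
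prime under an epimorphism of finite groups is a prime.

The next lemma is a form of the independence property used in
\cite{hall, ab}. Its proof is the usual prime avoidance argument.

\begin{lemma}\label{l:primes}
Let $N$ be a normal subgroup of a finite group $H$.
\begin{enumerate}
\item If a prime contains neither of two normal subgroups, then it
does not contain their intersection.
\item $N$ is solvable if and only if it lies in every prime of $H$.
\item Let $C_1,\dots,C_h$ be primes, none of which contains $N$ or
contains another $C_i$. Given $g_i\in M_{C_i}$, there is an element
of $N$ whose image in $H/C_i$ is $g_i$ for every $i$.
\item There is a $g\in N$ such that every prime containing $g$
contains $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a normal subgroup is not contained in a prime $C$, then its image
in $H/C$ contains the non-trivial perfect group $M_C$. If this
applies to $A$ and $B$, then the image of $[A,B]\le A\cap B$ contains
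$M_C$ as well. This proves (1). The first sentence also shows that a
solvable normal subgroup lies in every prime.

Suppose that $N$ is not solvable. Choose a normal subgroup $C$ of $H$
that is maximal subject to $NC/C$ being non-solvable. The last term
of the derived series of $NC/C$ is non-trivial and perfect. By
maximality it lies in every non-trivial normal subgroup of $H/C$. So
$C$ is a prime not containing $N$, which proves (2).

For (3), the group $N\cap\bigcap_{j\ne i}C_j$ is not contained in
$C_i$, by (1). Hence it has an element that maps to $g_i$. The
product of these $h$ elements is as required.

For (4), apply (3) to the maximal members of the set of primes not
containing $N$, with all $g_i\neq1$.
\end{proof}

\subsection{Two families of short words}\label{sec:gates}
The first family gives a polynomial length bound in the first part of
Theorem \ref{t:abert}. Implied constants in the rest of this section
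depend only on $G$.

\begin{proposition}\label{p:solvtest}
For every $n\ge2$ there is a word $a_n\in F_n$ of length $n^{O(1)}$
such that $a_n(g_1,\dots,g_n)=1$ if and only if $g_1,\dots,g_n$
generate a solvable subgroup of $G$.
\end{proposition}

\begin{proof}
Call a tuple in $G$ non-solvable if it generates a non-solvable
subgroup. By Lemma \ref{l:primes}(2), the kernel of evaluation at a
non-solvable tuple is contained in a prime.

We begin with a test for $m$-tuples. No prime of $R_m$ contains the
$m$-th derived subgroup $R_m^{(m)}$, because the quotient by a prime
is not solvable. By Lemma \ref{l:primes}(4), some $a\in R_m^{(m)}$
lies in no prime. Hence $a\ne1$ on every non-solvable $m$-tuple. On
the other $m$-tuples $a=1$, since solvable subgroups of $G$ have
derived length at most $m$.

Next we compress $2m$-tuples to $m$-tuples. Consider the primes of
$R_{2m}$ that contain the kernel of some homomorphism to $G$, and let
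$C_1,\dots,C_h$ be the maximal ones among them. Each $M_{C_i}$ has
order at most $|G|$, so it is generated by $m$ elements. Applying
Lemma \ref{l:primes}(3) $m$ times with $N=R_{2m}$, we obtain words
$\theta_1,\dots,\theta_m$ whose images in $R_{2m}/C_i$ generate
$M_{C_i}$ for every $i$. If $\varphi$ is evaluation at a non-solvable
$2m$-tuple, then $\ker\varphi\le C_i$ for some $i$. So the group
generated by $\varphi(\theta_1),\dots,\varphi(\theta_m)$ maps onto
$M_{C_i}$. Therefore
\[
\Theta=(\theta_1,\dots,\theta_m):G^m\times G^m\to G^m
\]
has non-solvable output whenever one of its two inputs is
non-solvable.

Now take a complete binary tree of depth $\lceil m\log_2n\rceil$.
Label its leaves with $m$-tuples of the variables $x_1,\dots,x_n$,
using each of the $n^m$ such tuples at least once. Apply $\Theta$ at
every inner vertex, and let $a_n$ be the result of applying $a$ to
the tuple at the root. Each level multiplies the length by a bounded
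factor, so $a_n$ has length $n^{O(1)}$.

If $\langle g_1,\dots,g_n\rangle$ is solvable, then so is the group
generated by the tuple at the root, and $a_n=1$. Otherwise some leaf
carries a non-solvable tuple. Then so does each of its ancestors, and
$a_n\ne1$.
\end{proof}

The second family computes conjunctions, for all primes of $G$ at
once. For $g\in G$, let $\sigma(g)$ be the set of primes of $G$ that
do not contain $g$.

\begin{lemma}\label{l:and}
For every $r\ge1$ there is a word $b_r(x_1,\dots,x_r;y_1,\dots,y_m)$
of length $(2r)^{O(1)}$ such that, for every substitution from $G$,
\[
\sigma(b_r)\subseteq\sigma(x_1)\cap\dots\cap\sigma(x_r).
\]
Equality holds if $y_1,\dots,y_m$ generate $G$.
\end{lemma}

\begin{proof}
Take $b_1=x_1$. For $r=2$, let $N$ be the intersection of the normal
closures of $x_1$ and $x_2$ in $R_{m+2}$, and let $b_2\in N$ be given
by Lemma \ref{l:primes}(4). Under any homomorphism $\varphi$ to $G$,
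the element $\varphi(b_2)$ lies in the normal closure of
$\varphi(x_1)$ and in that of $\varphi(x_2)$. This gives the
inclusion.

Suppose that $\varphi$ is onto, and that a prime $C$ of $G$ contains
neither $\varphi(x_1)$ nor $\varphi(x_2)$. By Lemma
\ref{l:primes}(1), the prime $\varphi^{-1}(C)$ does not contain $N$.
So it does not contain $b_2$, which gives equality.

For general $r$, compose $b_2$ along a binary tree of depth
$\lceil\log_2r\rceil$, using the same variables $y_1,\dots,y_m$ at
every vertex.
\end{proof}

\subsection{Proof of Theorem \ref{t:nonsolv}}\label{sec:proof}
Let $k\ge1$ be the number of primes of $G$, let $\rho=1-1/|G|$, and
let $s\ge2$ be an integer to be chosen at the end. Our words have the
$2s$ variables $x_1,\dots,x_s,z_1,\dots,z_s$.

For each prime $C$ of $G$ define a random integer $\nu_C$, and let
$\nu$ be the largest of them:
\[
\nu_C=\sum_{i:\,x_i\notin C}2^{s-i},\qquad \nu=\max_C\nu_C .
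\]
The $s$ binary digits of $\nu_C$ are independent. Each digit takes
either value with probability at most $\rho$, because $C$ is a proper
subgroup. Hence
\begin{equation}\label{e:atoms}
\Pr[\nu=j]\le k\rho^s\qquad\mbox{for every }j.
\end{equation}

Fix $j$ with $1\le j<2^s$. Write $j=\sum_{i\in J}2^{s-i}$, where
$J\subseteq\{1,\dots,s\}$. Let $\mathcal T$ consist of $J$ and of the
sets
\[
\{i'\in J:i'<i\}\cup\{i\},\qquad i\in\{1,\dots,s\}\setminus J.
\]
These are at most $s$ non-empty sets. A set
$B\subseteq\{1,\dots,s\}$ satisfies $\sum_{i\in B}2^{s-i}\ge j$ if
and only if it contains a member of $\mathcal T$. Indeed, each member
of $\mathcal T$ satisfies this inequality. Conversely, if $B\ne J$
satisfies it, then the first index at which $B$ and $J$ differ lies
in $B\setminus J$.

Form the list of all words
\[
z_h^{-1}\,b_{|T|}\big((x_i)_{i\in T};\,z_{h_1},\dots,z_{h_m}\big)\,z_h,
\]
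where $T\in\mathcal T$ and $1\le h,h_1,\dots,h_m\le s$. The list has
$n\le s^{m+2}$ entries. Let $w_j$ be the result of substituting it
into $a_n$. By Proposition \ref{p:solvtest} and Lemma \ref{l:and},
$w_j$ has length $s^{O(1)}$.

Let $E$ be the event that every element of $G$ occurs among
$z_1,\dots,z_s$. It fails with probability at most $|G|\rho^s$.
Suppose that $E$ holds. Then the values of the words in the list
generate a normal subgroup $N$ of $G$. Also, one of the tuples
$(z_{h_1},\dots,z_{h_m})$ generates $G$. So by Lemma \ref{l:and}, a
prime $C$ fails to contain $N$ if and only if there is a
$T\in\mathcal T$ with $x_i\notin C$ for all $i\in T$. This is the
condition $\nu_C\ge j$. By Lemma \ref{l:primes}(2), $N$ is solvable
if and only if $\nu<j$. Thus on $E$ we have $w_j=1$ if and only if
$\nu<j$, and therefore
\begin{equation}\label{e:close}
\big|P_G(w_j)-\Pr[\nu<j]\big|\le|G|\rho^s .
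\end{equation}
This also holds for $j=2^s$ if we let $w_{2^s}$ be the empty word.

By \eqref{e:atoms}, the numbers $\Pr[\nu<j]$, $1\le j\le2^s$, start
at a value of at most $k\rho^s$ and increase to $1$ in steps of at
most $k\rho^s$. Together with \eqref{e:close}, this shows that every
$t\in[0,1]$ is within $(k+|G|)\rho^s$ of some $P_G(w_j)$. The error
is at most $\eps$ for some $s=O(\log_2(1/\eps))$. \qed

\section{Word probabilities of solvable groups}\label{sec:solv}

Let $D=\gamma(G)$ and let $D'$ be its commutator subgroup. We show
that every word can be changed, by an element of $\gamma(R_n)$, so as
to have approximately either of two prescribed probabilities.
Corollary \ref{c:interp} then supplies the values in between.

\begin{proposition}\label{p:three}
Let $w$ be a word and let $q=P_{G/D}(w)$. Then $\Sigma(G)$ contains
an interval that contains the three numbers $P_G(w)$, $q/|D|$ and
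$q/|D'|$.
\end{proposition}

\subsection{Nilpotent supplements and uniform words}
The proof of Proposition \ref{p:three} uses two lemmas. The first is
classical, see \cite{sch} and \cite[Kapitel VI]{hu}. We include its
short proof.

\begin{lemma}\label{l:suppl}
Let $H$ be a finite group and let $A=\gamma(H)$. Then $H=LA$ for some
nilpotent subgroup $L$. If $A$ is abelian, then $L\cap A=1$ for every
such $L$.
\end{lemma}

\begin{proof}
Take $L$ minimal subject to $LA=H$. By minimality, $L\cap A$ lies in
every maximal subgroup of $L$. So $L$ is nilpotent modulo its
Frattini subgroup, and hence nilpotent.

Now let $A$ be abelian and let $L$ be any nilpotent subgroup with
$LA=H$. Then $A=[A,H]=[A,L]$. Fix a prime number $p$, let $A_p$ be
the Sylow $p$-subgroup of $A$, and write $L=L_p\times L_{p'}$. Let
$B$ be the centralizer of $L_{p'}$ in $A_p$. By coprime action we
have an $L$-invariant decomposition $A_p=B\times[A_p,L_{p'}]$. Since
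$[A_p,L]=A_p$, it follows that $B=[B,L]=[B,L_p]$. As $B$ and $L_p$
are $p$-groups, this forces $B=1$. Finally, $L\cap A_p$ lies in
$L_p$, so it commutes with $L_{p'}$ and is contained in $B$.
\end{proof}

\begin{lemma}\label{l:unif}
There are words in $\bigcup_n\gamma(R_n)$ whose distributions are
arbitrarily close to the uniform distribution on $D$. The same holds
for $\bigcup_n\gamma(R_n)'$ and $D'$.
\end{lemma}

\begin{proof}
Every homomorphism $R_m\to G$ maps $\gamma(R_m)$ into $D$, and an
epimorphism maps it onto $D$. Let $u$ be the product of all elements
of $\gamma(R_m)$, each written in its own set of variables. The
values of $u$ lie in $D$. Every element of $D$ is a value, as we see
by setting all but one of these sets of variables equal to $1$. Hence
the product of $h$ copies of $u$ in disjoint variables tends in
distribution to a uniform element of $D$ as $h\to\infty$. The
argument for $D'$ is the same.
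\end{proof}

\begin{proof}[Proof of Proposition \ref{p:three}]
Call a word \emph{equivalent} to $w$ if the two agree modulo
$\gamma(R_n)$ for some $n$. By Corollary \ref{c:interp}, and because
$\Sigma(G)$ is closed, it suffices to find words equivalent to $w$
whose probabilities approach $q/|D|$, and others whose probabilities
approach $q/|D'|$.

Let $u$ be a nearly uniform word for $D$ from Lemma \ref{l:unif},
written in variables that do not occur in $w$. Then $wu$ is
equivalent to $w$. Since $\Pr[w\in D]=q$, the probability $P_G(wu)$
can be made arbitrarily close to $q/|D|$.

For the second value, regard $w$ as an element of $R_n$ with $n$
large. By Lemma \ref{l:suppl}, $R_n=L\gamma(R_n)$ with $L$ nilpotent.
Choose $v\in L$ with $w^{-1}v\in\gamma(R_n)$. If $\varphi:R_n\to G$
is onto, then $\varphi(L)$ is nilpotent and $\varphi(L)D=G$. Lemma
\ref{l:suppl}, applied to $G/D'$, gives $\varphi(L)\cap D\le D'$. For
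such $\varphi$ we therefore have
\[
\varphi(v)\in D'\iff\varphi(v)\in D\iff\varphi(w)\in D.
\]
A random $n$-tuple generates $G$ with probability tending to $1$, so
$\Pr[v\in D']\to q$ as $n\to\infty$. Let $u'$ be a nearly uniform
word for $D'$ from Lemma \ref{l:unif}, written in new variables. Then
$vu'$ is equivalent to $w$, and $P_G(vu')$ can be made arbitrarily
close to $q/|D'|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:solv}}
Since $G$ is solvable and not nilpotent, we have $|D|\ge2|D'|$. Let
$\delta$ be given by Theorem \ref{t:ns}. Every word $w$ satisfies
$q=P_{G/D}(w)\ge P_G(w)\ge\delta$. By Proposition \ref{p:three}, the
connected component of $\Sigma(G)$ containing $P_G(w)$ has length at
least
\[
\frac q{|D'|}-\frac q{|D|}\ge\frac{\delta}{|D|}.
\]
Only finitely many components are this long. Their union is closed
and contains every word probability, so it is all of $\Sigma(G)$.

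Suppose now that $D$ is abelian. By Lemma \ref{l:suppl},
$G=D\rtimes L$ with $L\cong G/D$. Write the $i$-th variable as
$d_il_i$, where $d_i\in D$ and $l_i\in L$ are independent and
uniform. For fixed $l=(l_1,\dots,l_n)$ we have
\[
w(d_1l_1,\dots,d_nl_n)=\lambda_l(d_1,\dots,d_n)\,w(l),
\]
where $\lambda_l:D^n\to D$ is a homomorphism. The left side is
trivial if and only if both factors on the right are. The kernel of
$\lambda_l$ has index at most $|D|$, so $q/|D|\le P_G(w)\le q$. On
the other hand $D'=1$, so Proposition \ref{p:three} gives
$[q/|D|,q]\subseteq\Sigma(G)$. Taking the union over all $w$ and then
the closure yields \eqref{e:formula}. \qed

\begin{remark}
The word probabilities of a cyclic group are the reciprocals of the
divisors of its order. So \eqref{e:formula} gives
$\Sigma(S_3)=[1/6,1]$ and $\Sigma(A_4)=[1/12,1]$. It also gives
\[
\Sigma(S_3\times\zed/7^h\zed)=\bigcup_{i=0}^{h}
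\left[\frac1{6\cdot7^{i}},\,\frac1{7^{i}}\right],
\]
which is a union of $h+1$ disjoint intervals.
\end{remark}

\begin{question}
Are the endpoints of the intervals in Theorem \ref{t:solv} always
rational? Can they be computed from the multiplication table of $G$?
\end{question}

In view of section \ref{sec:length}, we also ask whether short words
characterize non-solvability.

\begin{question}
Is there a finite solvable group for which the length bound of
Theorem \ref{t:nonsolv} holds for all $t$ in some interval of
positive length?
\end{question}

\section{Nilpotent groups and Reed--Muller codes}\label{sec:nil}

Word probabilities in a matrix group can be studied by regarding the
entries of the word as polynomials and counting their zeros, as is
done in \cite{ghssv} for groups of Lie type. There the degree grows
with the length of the word. In a $p$-group the degree is bounded,
and the following theorem applies.

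\begin{theorem}[Lovett \cite{lo}]\label{t:lovett}
Fix a prime number $p$ and an integer $r$. For every $t\in[0,1]$
outside $\zed[1/p]$ there is an $\eps>0$ with the following property.
For every polynomial of degree at most $r$ over $\Fp$, in any number
of variables, the proportion of points at which it is non-zero
differs from $t$ by at least $\eps$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:nil}]
Suppose first that $|G|=p^h$. Embed $G$ in the group of upper
unitriangular $d\times d$ matrices over $\Fp$, and identify the set
$G$ with $\Fp^h$ by any bijection. The entries of $g$ and of $g^{-1}$
are functions on $\Fp^h$, so they are polynomials of degree at most
$h(p-1)$.

Write each letter of a word $w\in F_n$ as $I+X$, with $X$ strictly
upper triangular, and expand the product. Terms with $d$ or more
factors $X$ vanish. So the entries $w_{ij}$ are polynomials on
$\Fp^{hn}$ of degree at most $dh(p-1)$. The indicator function of the
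event $w=1$ is
\[
\prod_{i<j}\big(1-w_{ij}^{\,p-1}\big),
\]
whose degree is bounded in terms of $G$ alone. By Theorem
\ref{t:lovett}, $\Sigma(G)\subseteq\zed[1/p]$.

In general $G$ is the direct product of its Sylow subgroups $G_p$,
and $P_G(w)=\prod_pP_{G_p}(w)$. The set of products $\prod_pt_p$ with
$t_p\in\Sigma(G_p)$ is compact, so it contains $\Sigma(G)$. All of
these products lie in $\zed[1/|G|]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classes}]
The statements on nilpotent and solvable groups follow from Theorems
\ref{t:ns}--\ref{t:nil}. If $G$ is abelian, then word maps are
homomorphisms, so $1/P_G(w)$ divides $|G|$. Suppose that $G$ is not
abelian. By the formula of Frobenius, the product of $h$ commutators
in disjoint variables has probability
$|G|^{-1}\sum_\chi\chi(1)^{2-2h}$, where $\chi$ runs over the
irreducible characters. This is strictly decreasing in $h$, so
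$\Sigma(G)$ is infinite.
\end{proof}

\section{Compact groups}\label{sec:compact}

For a compact group, $P_G(w)$ and $\Sigma(G)$ are defined using Haar
measure. Non-solvability alone no longer gives density. For example,
in the product of infinitely many copies of $A_5$ every word has
probability $0$ or $1$. However, the words of section
\ref{sec:nonsolv} can be chosen to be insensitive to a solvable
normal subgroup.

\begin{theorem}
The conclusions of Theorem \ref{t:nonsolv} hold for every
non-solvable compact group $G$ that has an open solvable subgroup.
\end{theorem}

\begin{proof}
Passing to the normal core, we get an open solvable normal subgroup
$S$, of derived length $d$ say. The finite group $Q=G/S$ is not
solvable. Carry out the construction of section \ref{sec:nonsolv} for
$Q$, with one change. In the proof of Proposition \ref{p:solvtest},
apply Lemma \ref{l:primes}(4) to $R_m^{(m+d)}$, which is also
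contained in no prime, and represent $a$ by a word in $F_m^{(m+d)}$.

Consider an $m$-tuple in $G$. If its image in $Q$ is non-solvable,
then $a\ne1$ already in $Q$. Otherwise the tuple generates a subgroup
of $G$ of derived length at most $m+d$, and $a=1$ in $G$. So $a$
vanishes in $G$ exactly when it vanishes in $Q$. Each $w_j$ with
$j<2^s$ is obtained by substituting words into $a$. Hence
$P_G(w_j)=P_Q(w_j)$ for all $j$, and the estimates of section
\ref{sec:proof} apply unchanged.
\end{proof}

\end{document}
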